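# Grow-up and convergence to Dirac masses in the reaction–diffusion model of early carcinogenesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marciniak-Czochra, Karch and Suzuki proved that the nontrivial stationary solutions of their one-dimensional model are Lyapunov unstable, and asked what patterns form instead. We show that, in every dimension, each such state has arbitrarily small perturbations for which the cell density tends to zero almost everywhere while its supremum tends to infinity. Generic solutions either behave in this way or die out. In one dimension we identify the limit: the bound growth factor converges to a sum of Dirac masses with explicit weights. This holds for generic smooth data that do not lead to extinction, and for analytic data we prove a trichotomy with no genericity assumption.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded smooth domain. We study the model of Marciniak-Czochra and Kimmel [9], in the form considered in [1]:

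$$
\begin{aligned}
u_t&=\Big(\frac{av}{u+v}-c\Big)u,\\
v_t&=-bv+u^2w,\\
w_t&=D\Delta w-gw-u^2w+dv+\kappa,\qquad \partial_\nu w=0\ \text{ on }\partial\Omega .
\end{aligned}\tag{1}
$$

Here $b=d_b+d$, and $a,c,d_b,d,g,D,\kappa$ are positive. Our only assumption on the parameters is $a>c$. Without it there is no stationary solution with $u\not\equiv0$.

### Known results

The main result of [1] (Theorem 2.10 and Corollaries 2.12–2.13) is that, for $\Omega=(0,1)$, the nontrivial continuous and discontinuous stationary solutions constructed there are Lyapunov unstable. Instability theorems for general reaction–diffusion–ODE systems in any dimension were later proved in [2], [3] and [4]. These results say that some solutions leave a small neighbourhood of the stationary state.

Much less is known about what happens afterwards.

- Härting and Marciniak-Czochra [5] simulated a two-equation reduction of (1) and observed spikes that appear to converge to a sum of Dirac masses.
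- Marciniak-Czochra, Härting, Karch and Suzuki [6] proved that the shadow limit $D=\infty$ of that reduction has unbounded solutions. They conjectured convergence to unbounded patterns supported on null sets.
- Finite-time blow-up from suitably peaked data is known for a different, non-saturating nonlinearity [7].
- Suzuki [8] studied unbounded solutions of related systems and proposed weak stationary solutions as a mechanism for blow-up in infinite time.

To my knowledge, no unbounded solution of (1) was previously known, and no convergence to a singular measure had been proved.

### New results

Let $\mathcal X$ be a closed subalgebra of $L^\infty(\Omega)$ containing $C(\overline\Omega)$. Examples are these two spaces and, for $n=1$, the piecewise continuous functions with jumps in a fixed finite set. Initial data $(u_0,v_0,w_0)$ belong to the cone $\mathcal P$ of nonnegative elements of $\mathcal X\times\mathcal X\times C(\overline\Omega)$, with the $L^\infty$ metric.

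We use three terms for a solution or its initial datum.

- It is **thin** if $u(x,t)\to0$ as $t\to\infty$ for almost every $x$.
- It **concentrates** if it is thin and $\|u(t)\|_\infty\to\infty$.
- It **dies out** if $u$ is bounded and $(u,v,w)\to(0,0,\kappa/g)$ in $L^1$.

**Theorem 1 (any dimension).**

(a) Every thin solution either dies out or concentrates.

(b) The thin data form a dense $G_\delta$ subset of $\mathcal P$.

(c) There is an open set $\mathcal O\subset\mathcal P$ such that a thin datum concentrates if and only if it lies in $\mathcal O$. Every datum that is not thin lies in $\overline{\mathcal O}$.

In particular, every bounded stationary solution with $u\not\equiv0$, continuous or not, is a uniform limit of concentrating data.

Now let $\Omega=(0,1)$ and $\ell=\sqrt{D/g}$. For a compact null set $Z\subset[0,1]$, let $W_Z$ be the continuous function that vanishes on $Z$, solves $DW''-gW+\kappa=0$ off $Z$, and satisfies $W'=0$ on $\{0,1\}\setminus Z$. Put

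$$
\mu_Z=\frac{\kappa\ell}{d_b}\sum_J\tanh\Big(\frac{|J|}{n_J\ell}\Big)\sum_{x\in\partial J\cap Z}\delta_x .
$$

Here $J$ runs over the components of $[0,1]\setminus Z$, and $n_J\in\{1,2\}$ is the number of endpoints of $J$ in $Z$. We set $W_\emptyset=\kappa/g$ and $\mu_\emptyset=0$.

**Theorem 2 (the limit).** Let $\Omega=(0,1)$ and let $u_0,v_0$ be piecewise continuous. Let $Z$ be the set of $x\in[0,1]$ such that $u$ is unbounded on $I\times[0,\infty)$ for every neighbourhood $I$ of $x$.

(a) $Z$ is a compact null set.

(b) If the solution is thin, then as $t\to\infty$,
$$
w(t)\to W_Z\ \text{ uniformly},\qquad v(t)\,dx\overset{*}{\rightharpoonup}\mu_Z .
$$
Moreover, $\int_Iu^2dx\to\infty$ for every neighbourhood $I$ of a point of $Z$, and every weak-$*$ limit point of $u(t)\,dx$ is at most $\frac{a-c}{c}\mu_Z$.

Call a datum on $[0,1]$ *analytic*, or *of class $C^k$*, if its even $2$-periodic extension is so. Cosine polynomials are examples.

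**Theorem 3 (smooth data).** Let $\Omega=(0,1)$.

(a) For every positive analytic datum, exactly one of the following holds:

1. $u$ and $v$ stay between two positive constants on $[0,1]\times[0,\infty)$;
2. the solution dies out;
3. the solution concentrates, and $v(t)\,dx\overset{*}{\rightharpoonup}\mu_Z\ne0$.

(b) Among positive analytic data, the thin ones (cases 2 and 3) form a set that is open in the uniform norm and dense in every $C^k$ norm.

(c) For each $0\le k\le\infty$, the thin data form a dense $G_\delta$ subset of the nonnegative $C^k$ data.

**Corollary.** Every uniform neighbourhood of a nontrivial stationary solution from [1] contains data for which $v$ converges to a nonzero sum of Dirac masses. If the stationary solution is continuous, the neighbourhood contains a nonempty open set of continuous data in which every positive analytic datum has this property.

These theorems establish, for the full system and every $D>0$, the concentration on null sets predicted for the reduced models in [5, 6]. We do not prove that $u(t)\,dx$ itself converges or that its limit points are nonzero. We also do not decide when $Z$ is finite, or identify the limit for $n\ge2$.

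## 2. Tools

We use the following standard facts (see [1, §3] and [10]). The function $uv/(u+v)$, extended by zero at the origin, is Lipschitz on the quadrant, and

$$
e^{-c(t-s)}u(x,s)\le u(x,t)\le e^{a(t-s)}u(x,s)\qquad(s\le t).\tag{2}
$$

Given $u$, the equations for $(v,w)$ are linear. Solutions are therefore global and nonnegative, and $w$ is continuous and positive for $t>0$. On bounded time intervals they depend continuously on the data.

For a bounded family of data with the same $w_0$, the functions $w$ are precompact in $C(\overline\Omega\times[0,T])$, and all their limits are positive for $t>0$. If the data also converge in $L^1$, Gronwall's inequality in $L^1$ shows that the solutions converge to the solution with the limiting datum.

We fix Borel representatives of $u_0,v_0$, so that the ODEs hold at every $x$.

### Two ODE lemmas

A solution *driven by* $w$ is a nonnegative solution $(u,v)(t)$ of the first two equations of (1), where $w(t)$ is a given continuous function, positive for $t>0$. This system is cooperative, so the comparison principle applies. Put $\alpha=(a-c)/2$.

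**Lemma 1.** For each $\omega>0$ there is $M(\omega)\ge1$ such that, if $w\ge\omega$ on $[s,t]$ and $u(s)\ge M(\omega)$, then
$$u(t)\ge e^{-a}e^{\alpha(t-s)}u(s).$$

*Proof.* For $t\le s+1$, use (2) and $c+\alpha\le a$. Otherwise put $U=e^{-c}u(s)$, so that $u(s+1)\ge U$ and $v(s+1)\ge e^{-b}\omega U^2$. Define $X_*$ by $aX_*/(1+X_*)=c+\alpha$. If $\omega U\ge X_*\max\{e^b,\alpha+b\}$, then $Ue^{\alpha(t'-s-1)}(1,X_*)$ is a subsolution for $t'\in[s+1,t]$ and starts below $(u,v)$. ∎

Comparison of two trajectories of the ODE is also used in [6, 7]. We need the following form.

**Lemma 2.** Let $(u,v)$ and $(u^+,v^+)$ be driven by the same $w$, with $(u^+,v^+)(0)=\lambda(u,v)(0)$ and $\lambda>1$. If $u(0)>0$, then $P=u^+/u$ is nondecreasing and $v^+\ge Pv$. In all cases,
$$u+v\to0,\qquad\text{or}\qquad u\to\infty,\qquad\text{or}\qquad P\to\infty .$$

*Proof.* If $u(0)=0$, the first alternative holds. Otherwise put $Q=v^+/v$, $X=v/u$ and $B=u^2w/v$. Then
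$$
\frac{P'}P=\frac{aX(Q-P)}{(1+X)(P+XQ)},\qquad Q'=B(P^2-Q).
$$
Thus $Q-P$ and $P^2-Q$ solve a linear cooperative system, and so $P\le Q\le P^2$. (If $v(0)=0$, this follows for $t>0$ by approximation.) Hence $P$ and $Q$ are nondecreasing.

Suppose they have finite limits $P_\infty>1$ and $Q_\infty$. If $Q_\infty<P_\infty^2$, then $\int^\infty B<\infty$. So $v=O(e^{-bt})$ and $u+v\to0$.

If $Q_\infty=P_\infty^2$, then $\int^\infty X(1+X)^{-2}dt<\infty$. Since $(\log X)'\ge-a-b$, each downcrossing by $X$ of a fixed compact subinterval of $(0,\infty)$ contributes at least a fixed amount to this integral. Therefore $X$ has a limit, which must be $0$ or $\infty$. In the first case $u+v\to0$, and in the second $u\to\infty$. ∎

### The survival set

Put $\Lambda=2a/b$, $\gamma=\min\{c,b/2\}$ and
$$
y=u+\Lambda v,\qquad H(x,t)=\Lambda\int_t^\infty e^{-\gamma(s-t)}w(x,s)\,ds,\qquad \langle f\rangle=\int_\Omega\min\{f,1\}\,dx .
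$$
As in [1], we have $\frac d{dt}\int(v+w)\le\kappa|\Omega|-\min\{d_b,g\}\int(v+w)$ and $u_t\le av-cu$. Together with the equation for $v$, these give

$$
\int_\Omega y,\quad\int_\Omega w,\quad\int_\Omega H,\quad\int_t^{t+1}\!\!\int_\Omega u^2w\ \le\ m_0\qquad(t\ge0).\tag{3}
$$

Here $m_0=C_0(1+\|u_0+v_0+w_0\|_1)$, with a fixed constant $C_0\ge1+|\Omega|$.

Next, $y_t\le-\gamma y+\Lambda wy^2$. Integrating the resulting inequality for $1/y$ shows that

$$
y(x,t)H(x,t)<1\quad\Longrightarrow\quad y(x,s)\le\frac{y(x,t)\,e^{-\gamma(s-t)}}{1-y(x,t)H(x,t)}\quad(s\ge t).\tag{4}
$$

Define the *survival set* $S=\{x:y(x,t)\not\to0\}$. By (4),

$$
yH\ge1\quad\text{on }S\times[0,\infty).\tag{5}
$$

**Lemma 3.** For $t\ge T$, both $|S|$ and $\langle y(t)\rangle$ are at most $4m_0\langle y(T)\rangle^{1/2}$. Moreover,
$$
\text{thin}\iff\liminf_{t\to\infty}\langle u(t)\rangle=0\iff\inf_T\langle y(T)\rangle=0\iff|S|=0 .
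$$

*Proof.* Let $\delta=\langle y(T)\rangle^{1/2}$. We may assume $0<\delta<1$. Outside a set of measure at most $\delta+2m_0\delta$, we have $y(T)\le\delta$ and $H(T)\le1/(2\delta)$. There (4) gives $y(t)\le2\delta e^{-\gamma(t-T)}$. This proves the estimate.

It remains to show that the second condition implies the third. Suppose $\langle u(t_k)\rangle\to0$ with $t_k\to\infty$. By (2),
$$
v(t_k)\le e^{-b\tau}v(t_k-\tau)+e^{2c\tau}u(t_k)^2\int_{t_k-\tau}^{t_k}w\,ds .
$$
By (3), the last term tends to zero in measure. So $\limsup_k\langle y(t_k)\rangle\le m_0e^{-b\tau}$ for every $\tau$. ∎

### Persistence of narrow peaks

Put $\omega_0=\kappa(1-e^{-g})/(2g)$ and $M_0=M(\omega_0)$.

**Lemma 4.** For every $L\ge2M_0$ there is $\varepsilon(L)>0$ with the following properties.

(a) If $\|u\|_\infty\le e^cL$ and $\langle u\rangle\le\varepsilon(L)$ throughout $[t-1,t]$, then $w(\cdot,t)\ge\omega_0$.

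(b) If $\langle u(t)\rangle\le\varepsilon(L)$ for all $t\ge T$, and $\|u(t_1)\|_\infty\ge L$ for some $t_1\ge T+1$, then $\|u(t)\|_\infty\ge e^{-a}L$ for all $t\ge t_1$.

*Proof.* (a) Let $h$ solve $h_t=D\Delta h-(g+u^2)h+\kappa$ with Neumann conditions and $h(t-1)=0$. Then $0\le h\le\min\{w,\kappa/g\}$. For $s\le1$, the heat semigroup maps $L^n$ to $L^\infty$ with norm at most $Cs^{-1/2}$. Duhamel's formula gives
$$
h(t)\ge2\omega_0-C\sup_{[t-1,t]}\|u^2\|_{L^n}\ge2\omega_0-CL^2\varepsilon(L)^{1/n}.
$$
Choose $\varepsilon(L)$ small.

(b) Suppose $\|u(t)\|_\infty<L$, and let $s\in[t_1,t)$ be the last time with $\|u(s)\|_\infty=L$. By (2) and (a), $w\ge\omega_0$ on $[s,t]$. Apply Lemma 1 at the points where $u(x,s)$ is close to $L$. ∎

## 3. Proof of Theorem 1

### Part (a)

For a thin solution, $\langle u(t)\rangle\to0$. If $u$ is unbounded, Lemma 4(b) applies for every large $L$, so $\|u(t)\|_\infty\to\infty$.

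If $u$ is bounded, then $u\to0$ in $L^q$ for all $q<\infty$. By (3) and $w_t\le D\Delta w-gw+dv+\kappa$, the function $w$ is bounded in $L^p$ for some $p>1$. Hence $u^2w\to0$ in $L^1$. It follows that $v\to0$ and $w\to\kappa/g$ in $L^1$.

### Part (b)

By Lemma 3, the set of thin data is the intersection over $k\in\mathbb N$ of the open sets $\{\inf_T\langle y(T)\rangle<1/k\}$. By Baire's theorem, it suffices to show that each of these is dense.

Fix a datum and $\varepsilon>0$. Let $\theta(s)=2\operatorname{dist}(s,\mathbb Z)$. Let $(u_N,v_N,w_N)$ be the solution obtained by multiplying $u_0$ and $v_0$ by $e^{\varepsilon\theta(Nx_1)}$. Along a subsequence, $w_N\to\bar w$ uniformly on bounded time intervals.

For $\sigma\in[0,1]$, let $(\bar u,\bar v)(x,\sigma,t)$ be driven by $\bar w(x,\cdot)$, with initial value $e^{\varepsilon\sigma}(u_0,v_0)(x)$. Put $\bar y=\bar u+\Lambda\bar v$. For fixed $t$, the function $\bar y$ is bounded and uniformly Lipschitz in $\sigma$, and $y_N(x,t)-\bar y(x,\theta(Nx_1),t)\to0$ uniformly. Periodic averaging gives
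$$
\int_\Omega F(y_N(x,t))\,dx\longrightarrow\int_\Omega\int_0^1F(\bar y(x,\sigma,t))\,d\sigma\,dx
$$
for every continuous $F$. In particular, $\bar y(t)$ is bounded in $L^1(\Omega\times[0,1])$, uniformly in $t$.

Fix $\eta\in(0,1)$ and apply Lemma 2 to the trajectories labelled $\sigma$ and $\sigma+\eta$, where $\sigma\le1-\eta$. By Fatou's lemma, $\bar u\to\infty$ only on a null set. On the set where $P\to\infty$, the function $\bar y(x,\sigma,t)\le\bar y(x,\sigma+\eta,t)/P$ tends to zero in measure. At the remaining points $\bar y\to0$.

Since $\eta$ is arbitrary, $\bar y(t)\to0$ in measure. Choosing first $T$ and then $N$ large, we get $\langle y_N(T)\rangle<1/k$. Since $\varepsilon$ is arbitrary, density follows.

### Part (c)

Put $L_0=2e^aM_0$ and $\varepsilon_0=\min\{\varepsilon(L_0),|\Omega|\}$. Let $\mathcal O$ be the set of data such that, for some $T\ge0$,

$$
4m_0\langle y(T)\rangle^{1/2}<\varepsilon_0\qquad\text{and}\qquad\|u(T+1)\|_\infty>L_0.\tag{6}
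$$

This set is open and contains every concentrating datum.

Consider a thin solution with $u$ bounded. By Lemma 4(a), $w\ge\omega_0$ for large $t$. By Lemma 1, $\|u(t)\|_\infty\le M_0$ for large $t$. Lemma 4 with $L=L_0$ therefore gives, for such a solution,

$$
\sup_{t\ge T}\langle u(t)\rangle\le\varepsilon_0\ \Longrightarrow\ \|u(t)\|_\infty<L_0\ \ (t\ge T+1),\quad w\ge\omega_0\ \ (t\ge T+2).\tag{7}
$$

By Lemma 3, its datum is not in $\mathcal O$. This proves the first assertion.

Now let $z_*$ be a datum that is not thin, and fix $\lambda>1$. For any solution of (1), let $(u^+,v^+)(x,\cdot)$ be driven by its component $w(x,\cdot)$, with initial value $\lambda(u_0,v_0)(x)$.

*Step 1: choice of a time.* By Lemma 3, we can choose $\varepsilon_1\in(0,\varepsilon_0)$ smaller than $\liminf\langle u(t)\rangle$ for the datum $z_*$. Put
$$\sigma=\frac{\varepsilon_1}{2|\Omega|},\qquad R=\frac{e^{2c}M_0}{\sigma}.$$
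By Lemma 2 and Fatou's lemma, at almost every point either $y\to0$ or $u^+/u\to\infty$. So we can choose $\delta\in(0,\sigma/2)$, and then $T$, such that

$$
2\delta m_0<\frac{\varepsilon_1}4,\qquad\langle u(T)\rangle>\varepsilon_1,\qquad\big|\{y(T)\ge\delta,\ u^+(T)\le Ru(T)\}\big|<\frac{\varepsilon_1}4 .\tag{8}
$$

These inequalities persist for data near $z_*$, because the last measure is upper semicontinuous in the datum.

By (b), there is a thin datum $z$ satisfying (8) and as close to $z_*$ as we like. If it concentrates, then $z\in\mathcal O$. Assume instead that its solution, now denoted $(u,v,w)$, has $u$ bounded.

*Step 2: $u^+\to\infty$ on a set of positive measure.* Let $t_*>T$ be the last time with $\langle u(t_*)\rangle=\varepsilon_1$. By (7), $w\ge\omega_0$ for $t\ge t_*+2$.

The set $E=\{u(t_*)\ge\sigma\}$ has measure at least $\varepsilon_1/2$. By (4), each of its points has $y(T)\ge\delta$ or $H(T)>1/(2\delta)$. By (3) and (8), $u^+(T)>Ru(T)$ on a subset of $E$ of positive measure. On this subset, the monotonicity in Lemma 2 and (2) give
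$$u^+(t_*+2)\ge e^{-2c}R\sigma=M_0 .$$
Lemma 1 now shows that $u^+\to\infty$ there.

*Step 3: insertion of a peak.* Choose $T_1$ so that $4m_0\langle y(T_1)\rangle^{1/2}<\varepsilon_0$ and the set $\{u^+(T_1+1)>2L_0\}$ has positive measure. Let $x_*$ be a density point of this set. Take continuous functions $\chi_k$ with values in $[1,\lambda]$, equal to $\lambda$ for $|x-x_*|\le1/k$ and to $1$ for $|x-x_*|\ge2/k$.

The data $z_k=(\chi_ku_0,\chi_kv_0,w_0)$ converge to $z$ in $L^1$. So $w_k\to w$ uniformly on $[0,T_1+1]$, and
$$\langle y_k(T_1)\rangle\to\langle y(T_1)\rangle,\qquad \sup_{|x-x_*|\le1/k}|u_k-u^+|(x,T_1+1)\to0 .$$
Hence $z_k\in\mathcal O$ for large $k$. Finally, $\|z_k-z\|_\infty\le(\lambda-1)\|z\|_\infty$, and $\lambda>1$ was arbitrary. Thus $z_*\in\overline{\mathcal O}$.

By (b), concentrating data are dense in $\mathcal O$. This gives the last statement of the theorem. ∎

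## 4. Proof of Theorem 2

From now on $\Omega=(0,1)$, and all functions and sets are extended evenly and $2$-periodically to $\mathbb R$.

By (3) and Duhamel's formula, $w$ and $H$ are bounded, and

$$
w(t)\le e^{sD\partial_x^2}w(t-s)+C\sqrt s\qquad(0<s\le\min\{1,t\}).\tag{9}
$$

Integrate $Dw_{xx}=w_t+gw+u^2w-dv-\kappa$ in time, either over $[t,t+h]$ or against $e^{-\gamma(s-t)}$ over $[t,\infty)$. By (3), the results are bounded in $L^1(0,1)$. Therefore

$$
H(\cdot,t)\ \text{ and }\ \int_t^{t+h}w(\cdot,s)\,ds\ \text{ are Lipschitz, uniformly in }t\ge0,\ 0<h\le1.\tag{10}
$$

Apart from the parameters, these constants depend only on an upper bound for the data.

Let $G$ be the open set of points having a neighbourhood on which $y\to0$ uniformly. Since $H$ is bounded, (4) shows that every continuity point of the data outside $S$ lies in $G$. Thus $Z\setminus S$ is finite in each period. For continuous data, $S$ is closed.

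**Lemma 5.** Let $I'\Subset I$ be bounded open intervals. If $\int_Iu^2\le L$ throughout $[t-1,t]$, then $w(\cdot,t)\ge\omega$ on $I'$, where $\omega>0$ depends only on $L$ and $\operatorname{dist}(I',\partial I)$. If $\int_Iu^2\le L$ for all times, then $u\le M(\omega)$ almost everywhere on $I'$ for $t\ge1$.

*Proof.* Let $h$ solve $h_t=Dh_{xx}-(g+u^2)h+\kappa$ on $I\times[t-\tau,t]$, with zero initial and boundary values. Then $0\le h\le\min\{w,\kappa\tau\}$. The Dirichlet heat kernel is at most $(4\pi Ds)^{-1/2}$. So for small $\tau$, Duhamel's formula gives on $I'$
$$h(t)\ge\tfrac34\kappa\tau-\kappa\tau\,(g\tau+CL\sqrt\tau)\ge\tfrac12\kappa\tau .$$
If the last assertion failed, Lemma 1 would give exponential growth on a set of positive measure, contradicting (3). ∎

Call $x_0$ a **thick point** if
$$\liminf_{r\to0}\ r^{-1}\big|S\cap[x_0-r,x_0+r]\big|>0 .$$

**Lemma 6.** On a neighbourhood of a thick point, $u$ is bounded for all times and $w$ has a positive lower bound for $t\ge1$.

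*Proof.* By (5), (10) and (3),
$$
\int_{S\cap[x_0-1,x_0+1]}\frac{dx}{H(x_0,t)+C|x-x_0|}\le2m_0 .
$$
At a thick point, the integral of $|x-x_0|^{-1}$ over this set diverges. Hence $\inf_tH(x_0,t)>0$.

By (10) and the boundedness of $w$, there are $\eta,\tau>0$ and a neighbourhood $I$ of $x_0$ such that $\int_t^{t+\tau}w\,ds\ge\eta$ on $I$ for all $t$. By (2) and (3),
$$
\int_Iu^2(x,t)\,dx\le\frac{e^{2c\tau}}\eta\int_t^{t+\tau}\!\!\int_Iu^2w\le C .
$$
Apply Lemma 5. ∎

Almost every point of $S$ is thick, and $Z$ is closed. This proves part (a).

For part (b), assume the solution is thin. Then $G$ has full measure, so it is dense.

*Step 1: growth near $Z$.* Let $x_*\in Z$, and let $I\ni x_*$ be an open interval with endpoints in $G$. Choose $I^+\Supset I$ so that $u\to0$ uniformly on $I^+\setminus I$. By Lemma 5, $E(t)=\int_Iu^2$ is unbounded.

Suppose $\liminf E<L<\infty$, and put $L'=2e^{2a}L$. Then there are times $s_k<t_k$, with $s_k\to\infty$, such that
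$$E(s_k)=L',\qquad E\le L'\text{ on }[s_k,t_k],\qquad E(t_k)\le L .$$
For large $k$ we have $\int_{I^+}u^2\le e^{2c}L'+1$ on $[s_k-1,t_k]$. So $w\ge\omega$ on $I\times[s_k,t_k]$, with $\omega$ independent of $k$.

By dominated convergence, the set $\{u(s_k)<M(\omega)\}$ contributes $o(1)$ to $E(s_k)$. Lemma 1 on the rest of $I$ gives $E(t_k)\ge e^{-2a}L'-o(1)=2L-o(1)$, a contradiction. Hence $E(t)\to\infty$.

By (2) and (3), $E(t)\inf_I\int_t^{t+1}w\,ds\le C$. Since $I$ can be arbitrarily short, (10) yields

$$
\int_t^{t+1}w(x_*,s)\,ds\to0\qquad(x_*\in Z).\tag{11}
$$

*Step 2: convergence of $w$.* On compact subsets of $\mathbb R\setminus Z$, the functions $u,v$ are bounded and tend to zero almost everywhere. By interior parabolic estimates, every sequence of times tending to infinity has a subsequence along which the time translates of $w$ converge locally uniformly on $(\mathbb R\setminus Z)\times\mathbb R$. The limit $\bar w$ is a bounded solution of
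$$\bar w_t=D\bar w_{xx}-g\bar w+\kappa .$$

The averages $h^{-1}\int_t^{t+h}\bar w\,ds$ solve the same equation. By (10) and (11), they extend continuously by zero to $Z$. Since $g>0$, the maximum principle shows that $W_Z$ is the only bounded solution defined for all $t\in\mathbb R$ with these boundary values. Letting $h\to0$ gives $\bar w=W_Z$.

Thus $w(t)\to W_Z$ locally uniformly off $Z$, and hence in $L^1$. Letting $t\to\infty$ and then $s\to0$ in (9) gives $\limsup_t\sup_x(w-W_Z)\le0$. Near $Z$ the function $W_Z$ is small and $w\ge0$. So the convergence is uniform.

*Step 3: convergence of $v$.* We have
$$(v+w)_t+d_b(v+w)=Dw_{xx}+(d_b-g)w+\kappa .$$
Test this equation with a smooth periodic function, and use Step 2 and (3). We obtain
$$v(t)\overset{*}{\rightharpoonup}d_b^{-1}\big(DW_Z''-gW_Z+\kappa\big).$$
If $Z=\emptyset$, this limit is zero. Otherwise, on a component $J$ of $\mathbb R\setminus Z$ with midpoint $x_J$,
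$$
W_Z=\frac\kappa g\Big(1-\frac{\cosh((x-x_J)/\ell)}{\cosh(|J|/2\ell)}\Big).
$$
Differentiate the uniformly convergent series $W_Z=\sum_JW_Z\mathbf 1_J$ term by term. Since $|Z|=0$,
$$
DW_Z''-gW_Z+\kappa=\kappa\ell\sum_J\tanh\Big(\frac{|J|}{2\ell}\Big)\sum_{x\in\partial J}\delta_x .
$$
Folding back to $[0,1]$ gives the limit $\mu_Z$.

Finally,
$$
u_t=\frac{a-c}a\big((a-c)v-cu\big)-\frac{((a-c)v-cu)^2}{a(u+v)} .
$$
Drop the last term and test with a continuous $\phi\ge0$. This gives $\limsup\int\phi u\,dx\le\frac{a-c}c\int\phi\,d\mu_Z$. ∎

## 5. Proof of Theorem 3

The main point is a unique continuation property: for analytic data, every thick point is an interior point of $S$.

Throughout this section the data are positive and of class $C^\infty$, so the solution is smooth on $\mathbb R\times[0,\infty)$. Write
$$\Phi=(\log u,\log v),\qquad \xi=\frac v{u+v},\qquad f=\kappa-gw-u^2w+dv .$$
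Then $w_t-Dw_{xx}=f$ and $\Phi_t=\mathcal G(\Phi,w)$, where $\mathcal G$ is smooth and
$$
\partial_\Phi\mathcal G=\begin{pmatrix}-A&A\\2B&-B\end{pmatrix},\qquad A=a\xi(1-\xi),\quad B=\frac{u^2w}v .
$$

We use two standard interior estimates. If $h_t-Dh_{xx}=F$ on $[x-\delta,x+\delta]\times[t-\delta^2,t]$, then at $(x,t)$

$$
\delta|h_x|\le C\big(\sup|h|+\delta^2\sup|F|\big),\tag{12}
$$
$$
\delta^2|h_t|\le C\big(\sup|h|+\delta^2\sup|F|+\delta^4\sup|F_t|\big).\tag{13}
$$

Both follow by subtracting the heat potential of a smooth cutoff of $F$ and estimating the caloric remainder.

### 5.1 A linear lemma

**Lemma 7.** Suppose that on $[t_0,\infty)$
$$p'=A(q-p)+f_1,\qquad q'=B(2p-q)+f_2,$$
with continuous $A,B\ge1/M$ and $|f_i|\le F$. If $p,q=o(e^{t/(3M)})$, then
$$|p|+|q|\le C_M\big(|p(t_0)-q(t_0)|+F\big).$$

*Proof.* Put $P=p/2$, $Q=q/3$ and $\Delta=P-Q$. Then $(P,Q)$ solves the cooperative system
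$$P'=A(Q/2-\Delta)+f_1/2,\qquad Q'=B(P/3+\Delta)+f_2/3 .$$
For each $\eta>0$, the pair with both components equal to $MF+\eta e^{t/(3M)}$ is a subsolution. The growth assumption therefore forces $\min(P,Q)\le MF$ at all times. By symmetry, $\max(P,Q)\ge-MF$. Consequently
$$|P|,|Q|\le MF+|\Delta|,\qquad |p|,|q|\le3MF+|p-q| .$$
The second bound controls $\Delta(t_0)$. When $\Delta>0$, we have $Q\le MF$ and $P\ge-MF$, so $\Delta'\le(A+B)(MF-\Delta)$. By symmetry, $|\Delta|\le\max\{|\Delta(t_0)|,MF\}$. ∎

Fix a thick point $x_0$. It lies in $S$, because $S$ is closed. There are a neighbourhood $I$ of $x_0$ and a constant $M$ such that, for all $t\ge0$,

$$
u,\ v,\ w,\ 1/w,\ |w_x|\le M\ \text{ on }I,\qquad u,v\ge1/M\ \text{ on }S\cap I.\tag{14}
$$

The bounds on $I$ follow from Lemma 6, the equation for $v$, and (12). On $S\cap I$, (5) bounds $y$ from below, while (2) gives
$$y(t+\tau)\le Ce^{-b\tau}+C_\tau u(t).$$
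Taking $\tau$ large bounds $u$ from below. The equation for $v$ then bounds $v$ from below.

For $x\in S\cap I$, the difference $(p,q)=\Phi(x,\cdot)-\Phi(x_0,\cdot)$ is bounded. By the mean value theorem, it solves a system as in Lemma 7 with $F\le C|x-x_0|$. Hence

$$
|\Phi(x,t)-\Phi(x_0,t)|\le C|x-x_0|\qquad(x\in S\cap I,\ t\ge0).\tag{15}
$$

### 5.2 Space derivatives grow subexponentially

We use a rescaling idea familiar from Yomdin's work [12]: a slight shrinking of the interval compensates for exponential growth of a derivative of high order.

**Lemma 8.** For all $j\ge1$ and $\varepsilon>0$, we have $\partial_x^j\Phi(x_0,t)=O(e^{\varepsilon jt})$.

*Proof.* Let $K$ bound $\|\partial_\Phi\mathcal G\|$ on the set where $|\Phi|\le1+\sup_t|\Phi(x_0,t)|$ and $0\le w\le M$. Fix $k>j$ with $e^{K-\varepsilon k}\le1/2$. Put
$$r_m=r_0e^{-\varepsilon m},\qquad I_m=[x_0-r_m,x_0+r_m].$$
We will choose $\eta$ small, and then $r_0\le\eta^2$ small. Constants below do not depend on $m$, $\eta$ or $r_0$. By thickness, $|S\cap I_m|\ge\sigma r_m$ for a fixed $\sigma>0$.

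We prove by induction on $m\ge1$ that

$$
\begin{gathered}
r_m^k|\partial_x^k\Phi|\le\eta\quad\text{on }I_m\times\{m\},\\
|\Phi-\Phi(x_0,\cdot)|\le1,\quad r_m^i|\partial_x^i\Phi|\le1\ \ (1\le i\le k)\quad\text{on }I_m\times[m-1,m].
\end{gathered}\tag{16}
$$

For $m=1$, this holds by smoothness if $r_0$ is small. Assume it holds for some $m$.

The Taylor polynomial of degree $k-1$ of $\Phi(\cdot,m)-\Phi(x_0,m)$ has remainder at most $\eta$ on $I_m$. By (15), the polynomial is $O(\eta)$ on $S\cap I_m$. This set contains $k$ points at mutual distances at least $\sigma r_m/(2k)$. Lagrange interpolation therefore gives
$$
|\Phi-\Phi(x_0,\cdot)|+\sum_{i=1}^kr_m^i|\partial_x^i\Phi|\le C\eta\quad\text{on }I_m\times\{m\}.
$$
Since $|w_x|\le M$, Gronwall's inequality gives $|\Phi-\Phi(x_0,\cdot)|\le C\eta\le1$ on $I_m\times[m,m+1]$.

Put $\delta=(r_m-r_{m+1})/k$ and
$$\mathcal Q_i=\{|x-x_0|\le r_m-i\delta\}\times[m-1+i/k,\ m+1].$$
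We show successively, for $i=1,\dots,k$, that
$$
\begin{aligned}
r_m^i|\partial_x^iw|&\le Cr_0&&\text{on }\mathcal Q_i,\\
r_m^i|\partial_x^i\Phi(x,t)|&\le e^Kr_m^i|\partial_x^i\Phi(x,m)|+C\eta^2\le C\eta&&\text{on }\mathcal Q_i\cap\{t\ge m\}.
\end{aligned}
$$

For $i=1$, the first bound follows from (14). For $i>1$, the earlier bounds and (16) give $r_m^{i-1}|\partial_x^{i-1}f|\le C$ on $\mathcal Q_{i-1}$, and we apply (12) to $\partial_x^{i-1}w$.

For the second bound, differentiate $\Phi_t=\mathcal G(\Phi,w)$ $i$ times in $x$. Apart from $\partial_\Phi\mathcal G\,\partial_x^i\Phi$, every term contains a derivative of $w$ or at least two lower-order derivatives of $\Phi$. After multiplication by $r_m^i$, these terms are $O(r_0+\eta^2)=O(\eta^2)$. Gronwall's inequality gives the bound.

Taking $i=k$, we get $r_{m+1}^k|\partial_x^k\Phi|\le\eta/2+C\eta^2\le\eta$ on $I_{m+1}\times\{m+1\}$. The other inequalities in (16) hold because $C\eta\le1$. This completes the induction, and (16) with $i=j$ proves the lemma. ∎

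### 5.3 Time derivatives obey uniform Gevrey bounds

**Lemma 9.** If $F$ is one of $u,v,1/v,\xi,w,w_x$, then
$$|\partial_t^mF(x_0,t)|\le C^{m+1}(m!)^2\qquad(t\ge2,\ m\ge0).$$

*Proof.* The vector $Y=(u,v,\xi,w)$ is bounded on $I\times[0,\infty)$. Each of $u_t,v_t,\xi_t,f$ is a polynomial in $Y$, since $u_t=(a\xi-c)u$ and
$$\xi_t=uw(1-\xi)^2-\xi(1-\xi)(b+a\xi-c).$$

Fix $t_1\ge1$ and a small $r_*\le1$. For $t\le t_1$, put $\varrho(x,t)=r_*-\max\{|x-x_0|,\sqrt{t_1-t}\}$, and define
$$
|F|_m=(m!)^{-2}\sup_{\varrho>0}\varrho^{2m}|\partial_t^mF| .
$$
Leibniz's rule gives $|F_1F_2|_m\le\sum_i|F_1|_i|F_2|_{m-i}$. Also $|F|_{m+1}\le|F_t|_m$, which we use for $F=u,v,\xi$.

For $w$, apply (13) to $\partial_t^mw$ with $\delta=\varrho(x,t)/(m+2)$. On that cylinder, $\varrho\ge\frac{m+1}{m+2}\varrho(x,t)$. Hence
$$|w|_{m+1}\le C\big(|w|_m+|f|_m+r_*^2|f|_{m+1}\big).$$

Let $\Gamma(\rho)=\sum_{m=1}^N|Y|_m\rho^m$ for $\rho\le1$. As long as $\Gamma\le1$, each fixed polynomial $\mathcal R$ satisfies $\sum_{m=1}^N|\mathcal R(Y)|_m\rho^m\le C\Gamma$. Summing the preceding estimates then gives
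$$\Gamma\le C\rho+Cr_*^2\Gamma,$$
with $C\ge1$ independent of $N$, $t_1$ and $r_*$.

Fix $r_*$ with $Cr_*^2\le1/2$. By continuity in $\rho$, we have $\Gamma(1/(4C))\le1$ for every $N$. This proves the bounds for $Y$ and $f$ on $\{|x-x_0|\le r_*/2\}\times[1,\infty)$.

Estimate (12), applied to $\partial_t^mw$, gives the bounds for $w_x$. They hold for $1/v$ because $v(x_0,\cdot)\ge1/M$, and Gevrey bounds pass to reciprocals of functions bounded away from zero. ∎

### 5.4 Unique continuation

**Proposition 10.** For positive analytic data, every thick point is an interior point of $S$.

*Proof.* The solution is analytic in $x$ on all of $\mathbb R$ at every time. This follows from the translation argument, as in [11]. By Picard iteration, the time-$t$ map is holomorphic near the datum in $C(\mathbb R/2\mathbb Z;\mathbb C^3)$. Translates of the datum depend holomorphically on a small complex shift, and real shifts commute with the flow.

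We will bound the Taylor series at $x_0$ uniformly for $t\ge2$. The method is the classical solution of the heat equation "sideways" from Gevrey data, combined with Lemma 7.

*Step 1: equations for the Taylor coefficients.* Let a hat denote evaluation at $x_0$, and put
$$p=u/\hat u-1,\qquad q=v/\hat v-1,\qquad\tilde w=w-\hat w .$$
A direct computation gives

$$
p_t=\hat A(q-p)+\mathcal N_1,\qquad q_t=\hat B(2p-q)+\mathcal N_2,\qquad Dw_{xx}=w_t-f,\tag{17}
$$

where
$$
\mathcal N_1=-\frac{\hat A\hat\xi\,(q-p)^2}{1+(1-\hat\xi)p+\hat\xi q},\qquad\mathcal N_2=\hat Bp^2+\frac{\hat u^2}{\hat v}(1+p)^2\tilde w .
$$

Write $F^{(j)}(t)$ for the coefficient of $(x-x_0)^j$ in the Taylor series of $F$. We claim that every coefficient of $p,q,w$ is bounded on $[2,\infty)$, and so is each of its time derivatives.

For $w^{(0)}$ and $w^{(1)}$ this is Lemma 9. We proceed by induction on $j$. For $j\ge2$, the last equation of (17) expresses $w^{(j)}$ through lower coefficients. The coefficient $\mathcal N^{(j)}$ involves only coefficients of $p,q$ of order below $j$, and coefficients of $w$ of order at most $j$. By Lemma 8, $p^{(j)}$ and $q^{(j)}$ grow subexponentially. Lemma 7 therefore gives

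$$
\sup_{t\ge2}\big(|p^{(j)}|+|q^{(j)}|\big)\le C\Big(|p^{(j)}(2)|+|q^{(j)}(2)|+\sup_{t\ge2}|\mathcal N^{(j)}|\Big),\tag{18}
$$

with $C$ independent of $j$. The time derivatives are then bounded by (17). This proves the claim.

*Step 2: a majorant.* For $N\in\mathbb N$ and small $r,\rho>0$, define
$$
[F]=\sum_{j+2m\le N}\frac{j!}{(j+2m)!}\,r^j\rho^m\sup_{t\ge2}|\partial_t^mF^{(j)}| .
$$
This seminorm is submultiplicative, because $\binom j{j_1}\binom m{m_1}\le\binom{j+2m}{j_1+2m_1}$.

Let $\partial_x^{-2}$ denote integration twice from $x_0$. Comparing weights gives
$$[\partial_x^{-2}F]\le r^2[F],\qquad[\partial_x^{-2}F_t]\le\frac{r^2}\rho[F].$$
Also, the terms of $[F]$ with $m\ge1$ sum to at most $\rho[F_t]$.

All constants below are independent of $N$. By Lemma 9 and $(j+2m)!/j!\ge(m!)^2$, for all sufficiently small $\rho$ the hatted coefficients in (17) have seminorm at most $C$, and $[w^{(1)}(x-x_0)]\le Cr$.

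Put $\Pi=[p]+[q]$ and $\Theta=[\tilde w]$. Both are finite by Step 1. As long as $\Pi+\Theta$ is below a fixed small constant, we have $[w]+[f]\le C$ and $[\mathcal N]\le C(\Pi^2+\Theta)$. The identity
$$\tilde w=w^{(1)}(x-x_0)+D^{-1}\partial_x^{-2}(w_t-f)$$
then gives $\Theta\le C(r+r^2/\rho)$.

For the terms of $\Pi$ with $m=0$, use (18) and analyticity at $t=2$. For the other terms, use (17). For small $r$ we obtain
$$\Pi\le Cr+C[\mathcal N]+C\rho\,\Pi .$$

Fix $\rho$ with $C\rho\le1/2$. Then $\Pi+\Theta\le C'(r+\Pi^2)$. The left side is a polynomial in $r$ that vanishes at $r=0$. By continuity, $\Pi+\Theta\le2C'r$ on an interval $0\le r\le r_1$, with $r_1$ independent of $N$.

*Step 3: conclusion.* Letting $N\to\infty$, we find $r>0$ such that
$$\sum_j|p^{(j)}(t)|\,r^j\le\tfrac12\qquad(t\ge2).$$
Since $p(\cdot,t)$ is analytic on all of $\mathbb R$, it equals its Taylor series for $|x-x_0|<r$. On that interval, $u\ge\hat u/2\ge1/(2M)$ for all $t\ge2$. So the interval lies in $S$. ∎

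### 5.5 Completion of the proof

**Part (a).** If $|S|=0$, the solution is thin. Theorems 1(a) and 2 then give case 2 or case 3.

If $|S|>0$, there is a thick point, so $S$ has nonempty interior by Proposition 10. A finite endpoint of a component of the interior would be thick, and hence interior, which is impossible. So $S=\mathbb R$. By (14) and compactness, case 1 holds.

**Part (b).** By (a), a positive analytic datum is thin exactly when $y(x,t)\to0$ at some point. The bound on $H$ is locally uniform in the data. So (4) shows that this condition is open in the uniform norm.

For density, we first prove an a priori estimate. Suppose $1/K\le u_0,v_0,w_0\le K$ and $S=\mathbb R$. Then, for each $j$,

$$
\|\log u_0\|_{C^j}\le C\big(j,\ K,\ \|w_0\|_{C^j},\ \|\log(v_0/u_0)\|_{C^j}\big).\tag{19}
$$

Indeed, when $S=\mathbb R$, the constants in the proof of Lemma 6 depend only on $K$. As in (14), the functions $u,v,w$ therefore lie between positive constants depending only on $K$.

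Suppose the $x$-derivatives of $\Phi$ and $w$ of order below $i\le j$ are bounded on $\mathbb R\times[0,\infty)$ by a constant of the type in (19). Duhamel's formula gives
$$
\sup|\partial_x^iw|\le\|\partial_x^iw_0\|_\infty+C\sup|\partial_x^{i-1}(dv-u^2w)| .
$$
At each $x$, the vector $\partial_x^i\Phi$ then solves the system of Lemma 7, with forcing bounded by such a constant. It grows subexponentially by Lemma 8, since every point is thick. Lemma 7 bounds it in terms of the forcing and $\partial_x^i\log(v_0/u_0)$. Induction proves (19).

Now take any positive analytic datum and any finite $k$. Multiply both $u_0$ and $v_0$ by
$$\exp\big(N^{-k-1/2}\cos N\pi x\big).$$
As $N\to\infty$, these data converge in $C^k$ to the given datum, while $\|\log u_0\|_{C^{k+1}}\to\infty$. The functions $w_0$ and $v_0/u_0$ do not change. By (19), $S\neq\mathbb R$ for large $N$, so these data are thin.

**Part (c).** Positive cosine polynomials are dense in the nonnegative $C^k$ data, also for $k=\infty$. So thin data are dense by (b). They form a $G_\delta$ set by Lemma 3. ∎

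**Proof of the Corollary.** The first statement follows from Theorems 1 and 2, with $\mathcal X$ a space of piecewise continuous functions. For the second, take $\mathcal X=C([0,1])$ and intersect the neighbourhood with $\mathcal O$. By (6) and Lemma 3, every datum in $\mathcal O$ has $|S\cap[0,1]|<1$. Every positive analytic datum in $\mathcal O$ is therefore thin, and it concentrates by Theorem 1(c). ∎

**An explicit example.** Let $L>e^cL_0$ and
$$u_0=v_0=\frac1N+L\cos^{2N}\frac{\pi x}2,\qquad w_0=\frac\kappa g .$$
For large $N$, these analytic data satisfy (6) with $T=0$, by (2). They therefore fall under case 3 of Theorem 3.
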